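\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mE}{\mathrm{E}}
\newcommand{\mP}{\mathrm{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On expected durations of birth-death processes:\\ a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a population, founded by one individual, in which births occur at rate $\alpha(n)$ when $n$ individuals are alive and lifetimes are independent copies of a random variable $Q$ with mean $1$. Ball, Britton and Neal found the mean time spent in each state, the mean duration, the mean total size and the mean sum of the lifetimes, and showed that none of them depends on the law of $Q$. Their proof rests on an insensitivity theorem for stationary queueing networks. We give a short, self-contained proof, whose main step is to reflect the time axis in an integral. It shows that the formulae hold whenever extinction is certain, and that this condition is necessary. The supercritical branching process, which previously needed a separate argument, is covered by the same calculation.

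\medskip\noindent
\emph{Keywords:} Birth-death process; insensitivity; time reversal; branching process; SIS epidemic.

\noindent
\emph{Mathematics Subject Classification:} Primary 60J80; Secondary 60K25, 92D30.
\end{abstract}

\section{Introduction} \label{S:intro}

How much must one know about the lifetimes of individuals in order to compute the mean lifetime of a population? Suppose that the population starts from one newborn individual, that births occur at total rate $\alpha(n)$ when its size is $n$, and that lifetimes are independent and distributed as $Q$, where $\mE[Q]=1$. Put
\begin{equation} \label{eq:w}
w_n=\frac{\alpha(1)\alpha(2)\cdots\alpha(n-1)}{n!}\qquad (n=1,2,\ldots),
\end{equation}
so that $w_1=1$. The main theorem of Ball, Britton and Neal \cite[Section 2]{BBN} states that the mean time spent in state $n$ is $w_n$, whatever the law of $Q$. It also gives the mean duration as $\sum_n w_n$, and both the mean total size and the mean sum of the lifetimes as $\sum_n nw_n$. The standing assumptions are that $\sum_n w_n$ and $\sum_n\alpha(n)w_n$ are finite. Since $\alpha(n)w_n=(n+1)w_{n+1}$, these amount to $\sum_n nw_n<\infty$.

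Such \emph{insensitivity} results have a long history for stationary queues; see Sevast'yanov \cite{Sev}, Oakes \cite{Oakes}, Brumelle \cite{Bru}, Whittle \cite{Whittle} and Zachary \cite{Z}. The proof in \cite{BBN} restarts the population after each extinction, takes the stationary law of the restarted process from \cite[Theorem 1]{Z}, and converts it into means over one cycle by the theory of regenerative processes. Most of the work lies in the quoted theorem. Its proof compares the semigroup of the process of residual lifetimes with that of a system of stationary renewal processes, bounds the difference over a short time uniformly on a class of test functions, and then extends from that class to indicator functions. For branching processes there is also a proof by phase-type approximation, due to Britton and Neal \cite{BN}.

Here we work directly with the original population and need no stationary process, regeneration or approximation. We write the mean time in state $n$ as an integral over the finite histories that lead from one individual to $n$. Read backwards, such a history leads from $n$ individuals to extinction, and its weight changes only by a constant factor. Hence the mean time in state $n$ is \emph{$w_n$ times an extinction probability}, and it remains only to check that this probability is $1$. Beyond the definition of the model, the proof uses only Tonelli's theorem and the symmetry of Lebesgue measure.

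Time reversal is an old idea in this subject. Oakes \cite{Oakes} showed that the stationary version of the present model is reversible, and reversal is used to study insensitivity in Kelly \cite[Chapter 3]{Kelly}. The closest precedent we know for our calculation is in Aldous and Popovic \cite{AP}. For the critical Markov linear birth-death process, they give the time of origin Lebesgue measure and compare the probability of a path with that of its reversal; see \cite[Section 1.1.2]{IHJ} for the noncritical case. D\'avila Felipe and Lambert \cite{DL} obtain reversal identities for branching processes with general lifetimes by means of L\'evy processes. Our contribution is to apply the device of \cite{AP} to the set of individual lifespans, rather than to the population size. It then works for arbitrary $\alpha$ and $Q$, and proves insensitivity directly.

Section \ref{S:generic} defines the model and contains the whole proof. Section \ref{S:special} recovers the exact formulae of \cite{BBN} for branching processes and SIS (susceptible $\to$ infective $\to$ susceptible) epidemics started by one individual. The large-population asymptotics in \cite{BBN}, including those for the endemic state, are separate results and are not revisited.

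\section{Generic model} \label{S:generic}

Let $Q$ be a positive random variable with mean $1$ and law $F$, which need not have a density. Let $\alpha(1),\alpha(2),\ldots$ be nonnegative real numbers and let $\alpha(0)=0$. An individual born at time $b$ with lifetime $q$ has \emph{lifespan} $[b,b+q)$. A \emph{history} is a finite nonempty set $\omega$ of lifespans, and $y_\omega(s)$ is the number of its members that contain $s$.

The process is built one birth at a time. If the individuals born up to time $u$ have history $\omega$, then the probability of no birth in $(u,v]$ is
\begin{equation} \label{eq:wait}
\exp\Big\{-\int_u^v\alpha(y_\omega(s))\,\md s\Big\}.
\end{equation}
Thus the density of the next birth time at $v$ is $\alpha(y_\omega(v))$ times \eqref{eq:wait}. Each newborn receives an independent lifetime with law $F$. Since \eqref{eq:wait} is multiplicative over adjacent intervals, this description applies whether $u$ is a birth time or a fixed time.

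Unless stated otherwise, the process starts with one individual, born at time $0$. Let $Y_t$ be the number alive at time $t$. We do not exclude explosion, and we set $Y_t=\infty$ if there are infinitely many births by time $t$. Define
\[
A_n=\int_0^\infty 1_{\{Y_t=n\}}\,\md t,\qquad T=\int_0^\infty 1_{\{Y_t>0\}}\,\md t .
\]
Let $C$ be the number of individuals who ever live and $S$ the sum of their lifetimes. We say that the process \emph{dies out} if $C<\infty$.

Integrating the above density shows that the conditional probability of a further birth equals the conditional mean of $\int\alpha(Y_s)\,\md s$, taken over the wait for that birth. Summing over successive waits gives
\begin{equation} \label{eq:C}
\mE[C]=1+\sum_{n=1}^\infty\alpha(n)\mE[A_n].
\end{equation}

We measure lifespans $I=[b,b+q)$, $b\in\mathbb{R}$, by
\[
\Lambda(\md I)=\md b\,F(\md q).
\]
The proof uses two properties of $\Lambda$.
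\begin{itemize}
\item[(a)] It is preserved by the reflection $[b,b+q)\mapsto[-b-q,-b)$, because $b\mapsto-b-q$ preserves Lebesgue measure for each $q$.
\item[(b)] Its restriction $\Lambda_0$ to the lifespans containing $0$ is a probability measure, because it has mass $\int q\,F(\md q)=1$.
\end{itemize}
Let $M$ be the measure on histories given by
\[
\int f\,\md M=\sum_{k=1}^\infty\frac1{k!}\int f(\{I_1,\ldots,I_k\})\,\Lambda(\md I_1)\cdots\Lambda(\md I_k).
\]
Outside a null set, which we discard, all birth and death times in a history are distinct and nonzero. So we may instead list the lifespans in order of birth and omit the factor $1/k!$. By (a), $M$ is preserved by the map $\omega\mapsto\omega^*$ that reflects every lifespan.

Finally, for $u<v\le\infty$, put
\[
L(\omega;u,v)=\exp\Big\{-\int_u^v\alpha(y_\omega(s))\,\md s\Big\}\prod_{b}\alpha(y_\omega(b-)),
\]
where $b$ runs over the birth times of $\omega$ in $(u,v)$. Given the lifespans of those born up to time $u$, the probability that exactly $j\ge0$ individuals are born in $(u,v)$, with lifespans in $\md I_1,\ldots,\md I_j$ in order of birth, is
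\begin{equation} \label{eq:lik}
L(\omega;u,v)\,\Lambda(\md I_1)\cdots\Lambda(\md I_j),
\end{equation}
where $\omega$ consists of both the old and the new lifespans. Indeed, \eqref{eq:lik} is the product of the $j$ successive birth densities, the $j$ lifetime laws and the probability \eqref{eq:wait} of no further birth before $v$.

The following lemma needs no assumption on the birth rates.

\begin{lem} \label{lem:reflect}
Let $p_n$ be the probability that the process dies out when it is started at time $0$ from $n$ individuals whose lifespans are independent with law $\Lambda_0$. Then
\[
\mE[A_n]=w_n\,p_n\qquad(n=1,2,\ldots).
\]
\end{lem}

\begin{proof}
Let $H$ be the set of histories with $y_\omega(0)=n$ in which every birth occurs before time $0$, and let $b_1=b_1(\omega)$ be the earliest birth time. We have $\mE[A_n]=\int_0^\infty\mP(Y_t=n)\,\md t$. Also, $\mP(Y_t=n)$ is the probability that, in a population founded at time $-t$, those born before time $0$ form a history in $H$. Integration over $t$ gives the founder's lifespan the measure $\md t\,F(\md q)$, which is $\Lambda$, just as for the other individuals. Hence \eqref{eq:lik} yields
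\begin{equation} \label{eq:past}
\mE[A_n]=\int_H L(\omega;b_1,0)\,M(\md\omega).
\end{equation}

The reflection $H^*$ of $H$ consists of the histories in which $n$ lifespans contain $0$ and all the others begin after $0$. The process defining $p_n$ dies out exactly when the set of all its lifespans belongs to $H^*$. Its $n$ initial lifespans, listed in order of birth, have law $n!\,\Lambda_0(\md I_1)\cdots\Lambda_0(\md I_n)$. So \eqref{eq:lik} and the invariance of $M$ yield
\begin{equation} \label{eq:future}
p_n=n!\int_{H^*}L(\omega;0,\infty)\,M(\md\omega)=n!\int_H L(\omega^*;0,\infty)\,M(\md\omega).
\end{equation}

Now compare the two integrands for $\omega\in H$. Away from jumps $y_{\omega^*}(s)=y_\omega(-s)$, which vanishes for $s>-b_1$, so the exponential factors are equal. Consider the steps of $y_\omega$ during $(b_1,0)$. Each step $i\to i+1$ contributes a factor $\alpha(i)$ to $L(\omega;b_1,0)$. Each step $i+1\to i$ becomes a birth on reflection, and contributes a factor $\alpha(i)$ to $L(\omega^*;0,\infty)$. The path goes from $1$ to $n$, so it has one more step $i\to i+1$ than steps $i+1\to i$ if $1\le i<n$, and equally many for every other $i\ge0$. Therefore
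\[
L(\omega;b_1,0)=\alpha(1)\cdots\alpha(n-1)\,L(\omega^*;0,\infty).
\]
Substituting this in \eqref{eq:past} and using \eqref{eq:future} and \eqref{eq:w} proves the lemma.
\end{proof}

We can now prove the theorem of \cite{BBN}, under a weaker hypothesis.

\begin{thm} \label{thm:main}
Suppose that $\sum_n nw_n<\infty$ or, more generally, that the process dies out almost surely. Then
\[
\mE[A_n]=w_n\quad(n=1,2,\ldots),\qquad
\mE[T]=\sum_{n=1}^\infty w_n,\qquad
\mE[C]=\mE[S]=\sum_{n=1}^\infty nw_n .
\]
\end{thm}

\begin{proof}
Lemma \ref{lem:reflect} gives $\mE[A_n]\le w_n$, so by \eqref{eq:C},
\begin{equation} \label{eq:Cbound}
\mE[C]\le1+\sum_{n=1}^\infty\alpha(n)w_n=\sum_{n=1}^\infty nw_n .
\end{equation}
Thus $\mP(C=\infty)=0$ under either hypothesis.

To obtain $\mE[A_n]=w_n$ it suffices to show that $p_n=1$ when $w_n>0$. Let $H_0\subset H$ consist of the histories with just $n$ lifespans, all of which then contain $0$. For $\omega\in H_0$, let $r(\omega)$ be the probability that the process started from $\omega$ at time $0$ does not die out. Restricting the calculation of \eqref{eq:past} to $H_0$, and letting the process run on after time $0$, we obtain
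\begin{equation} \label{eq:survive}
\int_{H_0}L(\omega;b_1,0)\,r(\omega)\,M(\md\omega)
=\int_0^\infty\mP(Y_t=n,\ \text{no death by time }t,\ C=\infty)\,\md t .
\end{equation}
The right-hand side is zero. On $H_0$, the weight $L(\omega;b_1,0)$ is $\alpha(1)\cdots\alpha(n-1)$ times an exponential, so it is positive. Hence $r=0$ almost everywhere on $H_0$, and $1-p_n=n!\int_{H_0}r\,\md M=0$.

So $\mE[A_n]=w_n$ for every $n$, and \eqref{eq:Cbound} is an equality. The remaining formulae follow on taking expectations in $T=\sum_nA_n$ and $S=\int_0^\infty Y_t\,\md t=\sum_n nA_n$, which hold when $C<\infty$.
\end{proof}

The weaker hypothesis is necessary, even for the single formula $\mE[A_1]=1$. Indeed, that formula gives $p_1=1$, so the left-hand side of \eqref{eq:survive} vanishes for $n=1$. The right-hand side is $\mE[\tau1_{\{C=\infty\}}]$, where $\tau>0$ is the time of the first jump of $Y$. Hence $\mP(C=\infty)=0$.

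When survival is possible, insensitivity itself can fail. Take $\alpha(1)=1$ and $\alpha(n)=3n$ for $n\ge2$. If $Q$ is exponential, each visit to state $1$ has mean length $\frac12$ and is followed by another with probability $\frac12\cdot\frac13$, so $\mE[A_1]=\frac35$. If $Q\equiv1$, the first visit alone has mean length $1-\me^{-1}>\frac35$.

\section{Special cases} \label{S:special}

\subsection{Branching process} \label{S:BP}

Let each individual give birth at rate $\lambda>0$ while alive, so that $\alpha(n)=\lambda n$ and $w_n=\lambda^{n-1}/n$. The next formula is due to \cite{BN} and \cite[Section 3.1]{BBN}. For $\lambda\ge1$ the restarted process has no stationary distribution, and \cite{BBN} uses instead the expression of Lambert \cite{Lambert} for the law of $Y_t$ in terms of a scale function. Section \ref{S:generic} handles every value of $\lambda$.

\begin{lem} \label{lem:BP}
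For $n=1,2,\ldots$, we have $\mE[A_n]=\lambda^{n-1}/n$ if $\lambda\le1$, and $\mE[A_n]=1/(\lambda n)$ if $\lambda>1$.
\end{lem}

\begin{proof}
The generation sizes form a Galton--Watson process whose offspring law is mixed Poisson with mean $\lambda$. Its extinction probability $z$ therefore satisfies $z=\mE[\me^{-\lambda(1-z)Q}]$, and $z=1$ if and only if $\lambda\le1$; see \cite[Chapter I]{AN}. So Theorem \ref{thm:main} applies when $\lambda\le1$.

Let $\lambda>1$ and put $\theta=\lambda(1-z)>0$. An individual with remaining lifetime $x$ has finitely many further descendants with probability $\me^{-\theta x}$. Under $\Lambda_0$, the remaining lifetime $b+q$ has density $\mP(Q>x)$ on $x>0$. Hence
\[
p_1=\int_0^\infty\me^{-\theta x}\,\mP(Q>x)\,\md x
=\frac{1-\mE[\me^{-\theta Q}]}{\theta}=\frac{1-z}{\lambda(1-z)}=\frac1\lambda .
\]
Different families are independent, so $p_n=\lambda^{-n}$, and Lemma \ref{lem:reflect} completes the proof.
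\end{proof}

\subsection{SIS epidemic} \label{S:SIS}

In a homogeneously mixing community of size $N$ with contact rate $\lambda$, the infectives form a process of the above type with $\alpha(n)=\lambda n(N-n)/N$ for $n\le N$. Since $w_n=0$ for $n>N$, Theorem \ref{thm:main} applies for every $\lambda$. Starting from one infective, it gives
\begin{equation} \label{eq:SIS}
\mE[T]=\sum_{n=1}^N\frac{(N-1)!}{n\,(N-n)!}\Big(\frac\lambda N\Big)^{n-1},\qquad
\mE[C]=\mE[S]=\sum_{n=1}^N\frac{(N-1)!}{(N-n)!}\Big(\frac\lambda N\Big)^{n-1}.
\end{equation}

\subsection{Household SIS epidemic} \label{S:house}

Suppose that the community is divided into households of size $h$, and that an infective contacts each housemate at rate $\lambda_L$ and makes global contacts at rate $\lambda_G$. The threshold parameter is $R_*=\lambda_G\mE[S]$, where $S$ refers to an isolated household with one initial infective \cite[Section 3.3]{BBN}. Taking $N=h$ and $\lambda=h\lambda_L$ in \eqref{eq:SIS} recovers the formula given there, for every law of $Q$ with mean $1$:
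\[
R_*=\lambda_G\sum_{n=1}^h\frac{(h-1)!}{(h-n)!}\,\lambda_L^{n-1}.
\]

\end{document}
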